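\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\stm}{\setminus}
\newcommand{\brho}{\bar\rho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\lrw}{lrw}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Rank-width of the hypercube]{Rank-width of the hypercube \\ and relaxed convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a set $X$ of vertices of the $n$-dimensional cube $Q_n$, let $\rho(X)$ be the rank over $\F_2$ of the adjacency matrix between $X$ and its complement. We show that the rank-width and the linear rank-width of $Q_n$ are both equal to
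$$ (1+o(1))\,\frac{2^n}{\sqrt{2\pi n}}\,. $$

We also solve asymptotically the isoperimetric problem for $\rho$. Its smallest value on sets of density $x$ is $(I(x)+o(1))\,2^n/\sqrt n$, where $I$ is the Gaussian isoperimetric function, and Hamming balls are asymptotically optimal.

The lower bounds come from an induction over parallel slices, which reduces them to a relaxed convexity inequality. For the rank-width, the inequality concerns a function associated with partitions of the Gaussian plane into three sectors.
\end{abstract}

\maketitle

\section{Introduction: summary of results and background}

This paper concerns the rank-width of the hypercube, the isoperimetric problem behind it, and a convexity property of Gaussian partitions which governs both.

Let $G$ be a finite graph on the vertex set $V$. The \emph{cut-rank} $\rho(X)$ of a set $X\subseteq V$ is the rank over $\F_2$ of the submatrix of the adjacency matrix with rows $X$ and columns $V\stm X$. Consider a tree whose leaves are the elements of $V$ and whose other vertices have degree $3$. Each edge of the tree splits $V$ in two, and the \emph{width} of the tree is the largest cut-rank of these splits. The smallest possible width is the \emph{rank-width} $\rw(G)$, introduced by Oum and Seymour \cite{os}. The \emph{linear rank-width} $\lrw(G)$ is the minimum, over all orderings of $V$, of the largest cut-rank of an initial segment. One always has $\rw(G)\le\lrw(G)$. These parameters also occur in quantum information, where $\rho(X)$ is the entanglement entropy of the graph state of $G$ across the cut \cite{heb}, and $\rw(G)$ is its entanglement width \cite{vmdb}.

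Since a cut with many edges can have small rank, lower bounds are delicate even for familiar graphs. The rank-width of the square grid was found by Jel\'\i nek \cite{j}. For the hypercube $Q_n$, the treewidth is of order $2^n/\sqrt n$ \cite{ck}. Harper's bandwidth theorem \cite{h} and Oum's comparison of rank-width with treewidth \cite{o} give $\rw(Q_n)\le(2+o(1))\,2^n/\sqrt{2\pi n}$. In the other direction, Cam, Gavoille, Le Borgne, and Martiel \cite{cglm} recently bounded from below the rank of every cut of a Cartesian product. Applying this to a cut with both sides of density at least $1/3$, they obtained a lower bound for $\rw(Q_n)$. To our knowledge, the asymptotic value of $\rw(Q_n)$ has remained open. Our main result determines it.

\begin{theorem}\label{t:main}
As $n\to\infty$, both $\rw(Q_n)$ and $\lrw(Q_n)$ are equal to
$$ (1+o(1))\,\frac{2^n}{\sqrt{2\pi n}}\,. $$
\end{theorem}

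We do not find the exact value for individual $n$, and our proof of the lower bound gives no rate of convergence.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $I(x):=\varphi(\Phi^{-1}(x))$, with $I(0)=I(1)=0$. Our second result describes the smallest rank of a cut of prescribed size.

\begin{theorem}\label{t:profile}
Uniformly in $0\le m\le 2^n$, we have
$$ \min\{\rho(X)\colon X\subseteq Q_n,\ |X|=m\}
   =\big(I(m/2^n)+o(1)\big)\,\frac{2^n}{\sqrt n}\,. $$
\end{theorem}

Notice that $I(1/2)=1/\sqrt{2\pi}$, whereas $I(1/3)/I(1/2)=0.91\ldots$ Therefore no estimate for a single cut of density between $1/3$ and $2/3$ can yield Theorem~\ref{t:main}. We shall have to treat the three cuts around a vertex of the tree simultaneously.

The upper bounds in both theorems come from Harper's \emph{simplicial order}. Identify the vertices of $Q_n$ with the subsets of $[n]=\{1,\dots,n\}$. A set $S$ precedes $T$ if either $|S|<|T|$, or $|S|=|T|$ and the least element of $S\triangle T$ lies in $S$.

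\begin{theorem}\label{t:simp}
Let $X$ be a non-empty proper initial segment of the simplicial order, and let $k$ be the largest integer such that $X$ contains all sets of size at most $k$. Then $\rho(X)$ is the number of edges leaving $X$ in the $n$th direction, and
$$ \rho(X)=\binom{n-1}{k}+O(2^n/n), $$
with an absolute implied constant.
\end{theorem}

For Hamming balls this is a special case of the known formula for the ranks of inclusion matrices \cite{lr}.

Our lower bounds follow the method used by Lev \cite{l} for the edge boundary in abelian Cayley graphs. He cuts a set into slices along the cosets of a subgroup. The edges within the slices are counted by induction, and those between the slices by the differences of their densities. As a result, any function which vanishes at $0$ and $1$, and whose failure to be convex is controlled by these differences, is a lower bound for the boundary. For the cube, the best such function is the Takagi function, suitably normalized.

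For ranks the two contributions cannot be added, and only the larger of them is available. The admissible function must then shrink with the dimension. The simplest outcome of the modified induction is the following explicit estimate, in which $|G|$ denotes the number of vertices of $G$.

\begin{theorem}\label{t:prod}
Let $G$ be the Cartesian product of connected graphs $H_1,\dots,H_k$, and let $T:=|H_1|^2+\dots+|H_k|^2$. Then every set $X$ of vertices of $G$ satisfies
$$ \rho(X)\ge\frac{|X|\,(|G|-|X|)}{|G|\sqrt{2T}}\,. $$
Consequently, if $|G|\ge3$, then $\rw(G)\ge\frac{\sqrt2}{9}\,|G|/\sqrt T$.
\end{theorem}

\begin{example}
Let every $H_i$ be a path on $m\ge2$ vertices, and order the vertices of $G$ by the sum of their coordinates. In the matrix of an initial segment, the non-zero rows come from at most two levels, and each level has $O(m^{k-1}/\sqrt k)$ vertices. Thus, for these grids Theorem~\ref{t:prod} is sharp up to an absolute factor.
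\end{example}

Theorem~\ref{t:prod} is an estimate of the same kind as that of \cite{cglm}. That paper also uses recursion over slices and a height function, and part (i) of Lemma~\ref{l:slices} below is a matrix form of its height argument. The main novelty here lies in the sharp constants of Theorems~\ref{t:main} and~\ref{t:profile}. To obtain them we average over the choice of the height function and replace $x(1-x)$ with a function which we now define.

Let $\gamma$ be the standard Gaussian measure on $\R^2$, and put
$$ \Delta:=\{v\in(0,1)^3\colon v_1+v_2+v_3=1\},\qquad
   \Delta_\eps:=\{v\in\Delta\colon \min_i v_i\ge\eps\}. $$
For $w\in[0,1]^3$, choose a possibly degenerate triangle $p_1p_2p_3$ in $\R^2$ with $|p_i-p_j|=w_i+w_j$ for $i\ne j$. For $v\in\Delta$ let
\begin{equation}\label{e:J}
  J(v,w):=\sup\ \sum_{i=1}^3\int_{W_i}\la p_i,z\ra\,d\gamma(z),
\end{equation}
where the supremum is over all measurable partitions of the plane with $\gamma(W_i)=v_i$. This does not depend on the position of the triangle. In Section~\ref{s:J} we exhibit an optimal partition in which, whenever $w_i>0$, the set $W_i$ is a sector or a half-plane. We write $P_i(v,w)$ for its Gaussian perimeter, that is, for the integral of the density of $\gamma$ along its boundary. The relaxed convexity that we need is as follows.

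\begin{proposition}\label{p:convex}
For every $\eps\in(0,1/3)$ there is $N_0\ge1$ with the following property. Suppose that $\tau\ge N_0$, $w\in[0,1]^3$, $v\pm\delta\in\Delta_\eps$, and
$$ |\delta_i|\le(1-3\eps)\,P_i(v,w)/\sqrt\tau\quad\text{whenever } w_i>0. $$
Then
$$ \sqrt{1-1/\tau}\ J(v,w)\le\frac{J(v+\delta,w)+J(v-\delta,w)}2\,. $$
\end{proposition}

From it we derive the inequality which contains the lower bounds of both Theorem~\ref{t:main} and Theorem~\ref{t:profile}.

\begin{theorem}\label{t:three}
Let $\eps$ and $N_0$ be as in Proposition~\ref{p:convex}, and let $N\ge N_0$. Suppose that $Q_n$ is partitioned into three possibly empty sets $X_1,X_2,X_3$, and put $v_i:=(1-3\eps)|X_i|/2^n+\eps$. Then for every $w\in[0,1]^3$ we have
\begin{equation}\label{e:three}
  \sum_{i=1}^3\Big(w_i+\frac4{\eps\sqrt N}\Big)\frac{\rho(X_i)}{2^n}
     \ge\frac{J(v,w)}{\sqrt{N+n}}-4\sqrt{\frac\eps N}\,.
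\end{equation}
\end{theorem}

Several further ideas have earlier sources. The function $I$ was used in an induction on the cube by Bobkov \cite{b}. The dichotomy between one large increment and a slow loss of variance goes back to Cleve and Impagliazzo \cite{ci}. For equal weights, $J$ is the Gaussian double-bubble profile, and our formula for its second derivative is the weighted form of a computation of Milman and Neeman \cite{mn}. We do not rely on the theorems of these papers.

Section~\ref{s:slices} establishes the slicing inequalities and Theorem~\ref{t:prod}. Section~\ref{s:simp} treats the simplicial order, and Section~\ref{s:J} the function $J$. In Section~\ref{s:three} we prove Theorem~\ref{t:three} and deduce Theorems~\ref{t:main} and~\ref{t:profile}. Two routine estimates are left to the Appendix.

\section{Slicing a cut: proof of Theorem~\ref{t:prod}}\label{s:slices}

Let $G$ be the product of connected graphs $H_1,\dots,H_k$, and fix a vertex $a$ of $G$. The \emph{height} of a vertex is its distance from $a$, which is the sum of the distances in the factors. Given a set $X$, let $M_a(X)$ be the matrix with rows indexed by $X$ and columns by its complement, in which the entry $(u,u')$ is $1$ if $u'$ is a neighbor of $u$ of greater height, and $0$ otherwise. Denote by $r_a(X)$ its rank over $\F_2$.

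Write the vertices of $G$ as $(u,j)$, where $j$ is a vertex of $H_k$, and $u$ is a vertex of the product of the other factors. An empty product is a single vertex. Let $a=(a',a_k)$, and define the slices of $X$ by $X^j:=\{u\colon(u,j)\in X\}$.

\begin{lemma}\label{l:slices}
For every set $X$ we have
\begin{itemize}
\item[(i)] $\rho(X)\ge r_a(X)$;
\item[(ii)] $r_a(X)\ge\sum_j r_{a'}(X^j)$;
\item[(iii)] $r_a(X)\ge|X^{a_k}\stm X^j|$ for every vertex $j$ of $H_k$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three times the fact that the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, which need not be square.

For (i), divide the matrix defining $\rho(X)$ into blocks, the block $(t,s)$ consisting of the rows of height $t$ and the columns of height $s+1$. The blocks with $s>t$ vanish. The diagonal blocks contain all non-zero entries of $M_a(X)$, so their ranks add up to $r_a(X)$.

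For (ii), group the rows and the columns of $M_a(X)$ by the last coordinate $j$, and order the groups by the distance from $a_k$ to $j$. An edge which raises the height either preserves $j$ or increases this distance. Hence the matrix is block triangular, with the diagonal blocks $M_{a'}(X^j)$.

For (iii), take a shortest path $a_k=j_0,\dots,j_d=j$. For $0\le t,s<d$, consider the block of $M_a(X)$ formed by the rows with last coordinate $j_t$ and the columns with last coordinate $j_{s+1}$. It vanishes for $s>t$. For $s=t$, its non-zero entries lie in distinct rows and columns, and correspond to the elements of $X^{j_t}\stm X^{j_{t+1}}$. Therefore
$$ r_a(X)\ge\sum_{t<d}|X^{j_t}\stm X^{j_{t+1}}|\ge|X^{j_0}\stm X^{j_d}|. $$
\end{proof}

We also record a standard observation. Given a tree as in the definition of rank-width, with at least three leaves, direct each edge towards the side containing more leaves, breaking ties arbitrarily. Some vertex has no outgoing edge, and this vertex is not a leaf. Its three branches give the following.

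\begin{lemma}\label{l:centroid}
If $|G|\ge3$, then the vertex set of $G$ has a partition into three sets $X_i$ with $|X_i|\le|G|/2$ and $\rho(X_i)\le\rw(G)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:prod}]
Put $x:=|X|/|G|$, $\psi(x):=x(1-x)$, and
$$ R(X):=\frac{r_a(X)+r_a(V\stm X)}{|G|}. $$
By Lemma~\ref{l:slices}(i), we have $R(X)\le2\rho(X)/|G|$. It is thus enough to prove
\begin{equation}\label{e:R}
  \sqrt T\,R(X)\ge\sqrt2\,\psi(x),
\end{equation}
which we do by induction on $k$. For $k=0$ both sides vanish.

Let $k\ge1$, $m:=|H_k|$, and $s:=m^2/T$, and suppose that \eqref{e:R} fails. Then $\psi(x)>0$. Let $x_j$ be the density of the slice $X^j$. Lemma~\ref{l:slices}(iii), applied to $X$ and to its complement, gives $|x_j-x_{a_k}|\le mR(X)$. The variance of the numbers $x_j$ is therefore at most
$$ m^2R(X)^2\le2s\,\psi(x)^2\le s\,\psi(x)/2. $$
The average of $\psi(x_j)$ is $\psi(x)$ minus this variance. Hence Lemma~\ref{l:slices}(ii) and the induction hypothesis yield
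$$ \sqrt{1-s}\,\sqrt T\,R(X)\ge\frac{\sqrt2}m\sum_j\psi(x_j)
     \ge\sqrt2\,(1-s/2)\,\psi(x). $$
As $\sqrt{1-s}\le1-s/2$, this implies \eqref{e:R}, a contradiction.

The second assertion follows by taking the largest set in Lemma~\ref{l:centroid}, whose density satisfies $\psi(x)\ge2/9$.
\end{proof}

Passing to the complement costs a factor of $2$ in this argument. On the cube we avoid the loss by choosing $a$ at random. For $X\subseteq Q_n$, let
$$ \brho(X):=4^{-n}\sum_{a\in Q_n}r_a(X), $$
so that $\brho(X)\le\rho(X)/2^n$ by Lemma~\ref{l:slices}(i).

\begin{lemma}\label{l:average}
Let $n\ge1$, and suppose that the slices $X^0,X^1\subseteq Q_{n-1}$ of a set $X\subseteq Q_n$ have densities $x^0$ and $x^1$. Put
$$ e(X):=\brho(X)-\frac{\brho(X^0)+\brho(X^1)}2. $$
Then $e(X)\ge0$ and $|x^0-x^1|/2\le\brho(X)+e(X)$.
\end{lemma}

\begin{proof}
Write $S:=(\brho(X^0)+\brho(X^1))/2$. For either value of $a_n$, the average of $2^{-n}r_a(X)$ over $a'$ is at least $S$, by Lemma~\ref{l:slices}(ii). Hence $e(X)\ge0$. If $a_n$ is the index of the larger slice, then this average is also at least $|x^0-x^1|/2$, by Lemma~\ref{l:slices}(iii). It follows that $2\brho(X)\ge S+|x^0-x^1|/2$, which is the second assertion.
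\end{proof}

\section{The simplicial order: proof of Theorem~\ref{t:simp}}\label{s:simp}

\begin{proof}[Proof of Theorem~\ref{t:simp}]
Let $\cF$ consist of the $(k+1)$-element sets belonging to $X$, and $\cG$ of the remaining $(k+1)$-element sets. The number of edges leaving $X$ in the $n$th direction is
$$ b:=|\{S\in\cG\colon n\in S\}|+|\{S\in\cF\colon n\notin S\}|. $$
Parts (i) and (iii) of Lemma~\ref{l:slices}, with $a=\varnothing$, give $\rho(X)\ge b$.

Apart from zero rows and columns, the matrix of the cut is the direct sum of two inclusion matrices. In the first, the rows are all $k$-element sets and the columns are the sets from $\cG$. In the second, the rows are the sets from $\cF$ and the columns are all $(k+2)$-element sets.

Suppose that $S\in\cG$ and $n\notin S$. The sets $(S\stm\{i\})\cup\{n\}$ with $i\in S$ come after $S$, and so belong to $\cG$. Together with $S$, they are all the $(k+1)$-element subsets of $S\cup\{n\}$. A $k$-element set lies in either none or two of them, so their columns add up to zero over $\F_2$. Thus the first matrix is spanned by the columns indexed by sets containing $n$.

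Suppose now that $S\in\cF$ and $n\in S$. The sets $(S\stm\{n\})\cup\{i\}$ with $i\notin S$ come before $S$, and so belong to $\cF$. Together with $S$, they are all the $(k+1)$-element supersets of $S\stm\{n\}$. A $(k+2)$-element set contains either none or two of them, so their rows add up to zero. Thus the second matrix is spanned by the rows indexed by sets avoiding $n$. This proves that $\rho(X)=b$.

It remains to estimate the difference
$$ b-\binom{n-1}k=|\{S\in\cF\colon n\notin S\}|-|\{S\in\cF\colon n\in S\}|. $$
Let $T$ be the first set of $\cG$. Then $\cF$ is the disjoint union, over $p\in[n]\stm T$, of the families
$$ \big\{S\colon |S|=k+1,\ S\cap[p]=(T\cap[p-1])\cup\{p\}\big\}. $$
If $j:=n-p\ge1$, then such a family contributes $\binom{j-1}i-\binom{j-1}{i-1}$ for some integer $i$. If $p=n$, it has at most one member. By Lemma~\ref{l:binom} in the Appendix, the difference does not exceed in absolute value
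$$ 1+\sum_{j=1}^{n-1}\frac{2^{j+1}}{\pi j}=O(2^n/n). $$
\end{proof}

\section{The function $J$: proof of Proposition~\ref{p:convex}}\label{s:J}

Call an index $i$ \emph{active} if $w_i>0$. When $w$ is fixed, we write $J(v)$ and $P_i(v)$ for brevity.

\begin{lemma}\label{l:J}
Fix $w\in[0,1]^3$. For each $v\in\Delta$ there is an optimal partition in \eqref{e:J} such that, for every active $i$, the part $W_i(v)$ is an intersection of at most two half-planes, and the following hold:
\begin{itemize}
\item[(i)] $J(v)=\sum w_iP_i(v)$, the sum being over the active indices, and $0<P_i(v)\le1$ for these indices;
\item[(ii)] if $i$ is active, then decreasing $w_i$ by a small $s>0$ decreases $J(v)$ by at most $sP_i(v)+O(s^2)$;
\item[(iii)] $J$ is twice continuously differentiable on $\Delta$, and if $\delta_1+\delta_2+\delta_3=0$ and $|\delta_i|\le\lambda P_i(v)$ for all active $i$, then the second derivative in the direction $\delta$ satisfies
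$$ 0\le-\partial_\delta^2J(v)\le\lambda^2J(v); $$
\item[(iv)] for $u,v\in\Delta$ and active $i$, the measure $\gamma(W_i(u)\triangle W_i(v))$ is at most the sum of $|u_j-v_j|$ over the active indices $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that some index is not active, say $w_3=0$. We can take $p_1=(w_1,0)$, $p_2=(-w_2,0)$, and $p_3=0$. The half-planes
$$ W_1:=\{z_1\ge\Phi^{-1}(1-v_1)\},\qquad W_2:=\{z_1\le\Phi^{-1}(v_2)\} $$
are disjoint, and each maximizes its own summand in \eqref{e:J}. Hence $P_i(v)=I(v_i)$ for $i=1,2$, and
\begin{equation}\label{e:flat}
  J(v)=w_1I(v_1)+w_2I(v_2).
\end{equation}
All four assertions follow, the third from the identity $I''=-1/I$.

Assume now that all indices are active, so that the triangle is non-degenerate. Write $\sigma_{ij}:=w_i+w_j$ and $\nu_{ij}:=(p_i-p_j)/\sigma_{ij}$. For $b\in\R^3$, let
$$ \Psi(b):=\int\max_i\big(\la p_i,z\ra+b_i\big)\,d\gamma(z), $$
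and let $W_i$ be the set where the maximum is attained at the index $i$. These sets are three convex sectors with a common apex. The sectors $W_i$ and $W_j$ meet along a ray, on which $\nu_{ij}$ is the unit normal pointing into $W_i$. Let $A_{ij}>0$ be the integral of the density of $\gamma$ along this ray. The perimeter of $W_i$ is $P_i=\sum_{j\ne i}A_{ij}$, which is at most $2/\sqrt{2\pi}<1$.

We have $\partial\Psi/\partial b_i=\gamma(W_i)$. Increasing $b_j$ by $t$ moves the line between $W_i$ and $W_j$ into $W_i$ by the distance $t/\sigma_{ij}$. Consequently, the Hessian $L$ of $\Psi$ is given by
$$ \la Ly,y\ra=\sum_{i<j}\frac{A_{ij}}{\sigma_{ij}}\,(y_i-y_j)^2. $$
The function $\Psi(b)-\la b,v\ra$ does not change when the same constant is added to all $b_i$. On the plane $b_1+b_2+b_3=0$ it has a positive definite Hessian, and it tends to infinity since $\Psi(b)\ge\max_i b_i$ and $v\in\Delta$. It therefore has a unique minimum point $b=b(v)$ on this plane. At this point $\gamma(W_i)=v_i$, and $b(v)$ is continuously differentiable by the inverse function theorem.

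For any partition with the measures $v_i$, the sum in \eqref{e:J} is at most $\Psi(b)-\la b,v\ra$, and for our sectors there is equality. Thus the sectors are optimal, and
\begin{equation}\label{e:dual}
  J(v)=\Psi(b(v))-\la b(v),v\ra.
\end{equation}

By the divergence theorem, $\int_{W_i}z\,d\gamma=\sum_{j\ne i}A_{ij}\nu_{ij}$. Hence for any points $p_1',p_2',p_3'$ we have
\begin{equation}\label{e:div}
  \sum_i\int_{W_i}\la p_i',z\ra\,d\gamma=\sum_{i<j}A_{ij}\la p_i'-p_j',\nu_{ij}\ra.
\end{equation}
With $p_i'=p_i$ this gives $J(v)=\sum_{i<j}A_{ij}\sigma_{ij}=\sum_i w_iP_i$, proving (i).

To prove (ii), choose the triangle $p_1'p_2'p_3'$ corresponding to the decreased weight so that its vertices lie within $O(s)$ of the original ones. Its sides turn by angles $O(s)$, so the scalar products in \eqref{e:div} are the new side lengths, up to $O(s^2)$. The two sides at $p_i$ become shorter by $s$, and the third keeps its length. The old partition thus shows that the new value of $J$ is at least $J(v)-sP_i+O(s^2)$.

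For (iii), differentiation of \eqref{e:dual} gives $\partial_\delta J=-\la b,\delta\ra$. The vector $y:=\partial_\delta b$ satisfies $Ly=\delta$, whence
$$ -\partial_\delta^2J=\la y,\delta\ra=\la Ly,y\ra\ge0. $$
Relabel the indices so that $y_1\ge y_2\ge y_3$. Then
\begin{align*}
  \la y,\delta\ra
  &=(y_1-y_2)\delta_1-(y_2-y_3)\delta_3
   \le\lambda\big((y_1-y_2)P_1+(y_2-y_3)P_3\big)\\
  &=\lambda\sum_{i<j}A_{ij}|y_i-y_j|
   \le\lambda\Big(\sum_{i<j}A_{ij}\sigma_{ij}\Big)^{1/2}\la Ly,y\ra^{1/2},
\end{align*}
the last step by the Cauchy--Schwarz inequality. It follows that $\la y,\delta\ra\le\lambda^2J(v)$.

For (iv), relabel the indices so that the coordinates of $b(u)-b(v)$ are non-increasing. Then $W_1(v)\subseteq W_1(u)$ and $W_3(u)\subseteq W_3(v)$. For $i=1,3$ the symmetric difference therefore has measure $|u_i-v_i|$. For $i=2$ it is contained, up to a null set, in the union of the other two.
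\end{proof}

We note three more properties of $J$. First, it is continuous in $w$, because the sum in \eqref{e:J} is uniformly Lipschitz in the points $p_i$, and the congruence class of a triangle depends continuously on its side lengths.

Second, place one vertex of the triangle at the origin. The other two then have norm at most $2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:size}
  0\le J(v,w)\le2(\sqrt{v_i}+\sqrt{v_j})\le4\qquad\text{for any } i\ne j.
\end{equation}

Third, we have
\begin{equation}\label{e:lip}
  |J(u,w)-J(v,w)|\le\frac4\eps\,\|u-v\|_\infty,\qquad u,v\in\Delta_\eps.
\end{equation}
To see this, let $t:=\|u-v\|_\infty>0$ and $0<\eta<\eps$. The point $v+\eta(v-u)/t$ lies in $\Delta$. Since $J$ is concave and non-negative, it follows that $J(v)\ge\eta J(u)/(t+\eta)$, whence $J(u)-J(v)\le4t/\eta$. Now let $\eta\to\eps$ and use the symmetry between $u$ and $v$.

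\begin{proof}[Proof of Proposition~\ref{p:convex}]
Take $\kappa$ from Lemma~\ref{l:perimeter} in the Appendix, and let $N_0:=\max\{1,9/\kappa^2\}$. Consider a point $u$ of the segment joining $v-\delta$ and $v+\delta$. For all active $i$ we have $|u_i-v_i|\le1/\sqrt\tau\le\kappa/3$. By Lemma~\ref{l:J}(iv) and Lemma~\ref{l:perimeter}, each of $P_i(u)$ and $P_i(v)$ is at most $1+\eps$ times the other. Therefore $J(u)\le(1+\eps)J(v)$, and Lemma~\ref{l:J}(iii) applies at $u$ with $\lambda=(1-3\eps)(1+\eps)/\sqrt\tau$. Since $(1-3\eps)(1+\eps)^3\le1$, we obtain
$$ -\partial_\delta^2J(u)\le(1-3\eps)^2(1+\eps)^3\,\frac{J(v)}\tau\le\frac{J(v)}\tau. $$
Taylor's formula now gives
$$ \frac{J(v+\delta)+J(v-\delta)}2\ge\Big(1-\frac1{2\tau}\Big)J(v)
     \ge\sqrt{1-1/\tau}\ J(v). $$
\end{proof}

\section{Partitions of the cube: proofs of Theorems~\ref{t:three}, \ref{t:main}, and~\ref{t:profile}}\label{s:three}

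\begin{proof}[Proof of Theorem~\ref{t:three}]
Keep $\eps$ and $N$ fixed, and write $K:=4/(\eps\sqrt N)$ and $\brho_i:=\brho(X_i)$. We prove by induction on $n$ the stronger inequality
\begin{equation}\label{e:ind}
  \frac{J(v,w)}{\sqrt{N+n}}-\sum_iw_i\brho_i\le K\sum_i\brho_i+4\sqrt{\frac\eps N},
  \qquad w\in[0,1]^3.
\end{equation}
For $n=0$ all $\brho_i$ vanish and two of the $v_i$ are equal to $\eps$, so \eqref{e:ind} follows from \eqref{e:size}.

Let $n\ge1$ and $\tau:=N+n$. The right-hand side of \eqref{e:ind} does not involve $w$. We may therefore assume that $w$ maximizes the left-hand side over $[0,1]^3$. Decreasing an active coordinate of $w$ then cannot increase the left-hand side, and so, by Lemma~\ref{l:J}(ii),
\begin{equation}\label{e:max}
  \brho_i\le P_i(v,w)/\sqrt\tau\qquad\text{whenever } w_i>0.
\end{equation}

Slice the partition along the last coordinate. Let $d_i$ be half the density of $X_i^0$ minus half the density of $X_i^1$, and put $e_i:=e(X_i)$ and $E:=e_1+e_2+e_3$. We have $d_1+d_2+d_3=0$, and Lemma~\ref{l:average} gives $e_i\ge0$ and $|d_i|\le\brho_i+e_i$.

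We claim that there is a vector $d'$ with zero sum such that
\begin{equation}\label{e:trunc}
  |d_i'|\le\min\{|d_i|,\brho_i\}\quad(i=1,2,3),\qquad\|d-d'\|_\infty\le E.
\end{equation}
After relabeling and changing the sign if necessary, we can assume that $d_1\ge0\ge d_2,d_3$. Let $c_i:=\min\{|d_i|,\brho_i\}$ for $i=2,3$, and $d_1':=\min\{c_2+c_3,\brho_1\}$. Choose $d_i'\in[-c_i,0]$ for $i=2,3$ with $d_2'+d_3'=-d_1'$. Then $0\le d_1-d_1'\le\max\{e_2+e_3,e_1\}$, while $d_2'-d_2$ and $d_3'-d_3$ are non-negative and add up to $d_1-d_1'$. This proves the claim.

Put $\delta:=(1-3\eps)d$ and $\delta':=(1-3\eps)d'$. The vectors associated with the two sliced partitions are $v\pm\delta$, and they lie in $\Delta_\eps$. As $|\delta_i'|\le|\delta_i|$, we also have $v\pm\delta'\in\Delta_\eps$. In view of \eqref{e:max} and \eqref{e:trunc}, Proposition~\ref{p:convex} applies to $\delta'$. Combining it with \eqref{e:lip}, we get
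$$ \sqrt{1-1/\tau}\ J(v,w)\le\frac{J(v+\delta,w)+J(v-\delta,w)}2+\frac{4E}\eps\,. $$
Divide by $\sqrt{\tau-1}\ge\sqrt N$, and apply the induction hypothesis to both sliced partitions with the same $w$. The average of $\brho(X_i^0)$ and $\brho(X_i^1)$ is $\brho_i-e_i$, so
\begin{align*}
  \frac{J(v,w)}{\sqrt\tau}
  &\le\sum_i(w_i+K)(\brho_i-e_i)+4\sqrt{\frac\eps N}+KE\\
  &\le\sum_i(w_i+K)\,\brho_i+4\sqrt{\frac\eps N}\,.
\end{align*}
This is \eqref{e:ind}.
\end{proof}

In the two remaining proofs we fix $\eps\in(0,1/3)$, let $n\to\infty$, and take $N:=\lceil\sqrt\eps\,n\rceil$. Multiplying \eqref{e:three} by $\sqrt n$ and using \eqref{e:size}, we obtain
\begin{equation}\label{e:limit}
  \frac{\sqrt n}{2^n}\sum_{i=1}^3(w_i+K)\,\rho(X_i)
     \ge\frac{J(v,w)}{\sqrt{1+\sqrt\eps}}-4\eps^{1/4}-o(1).
\end{equation}
Here $K=4/(\eps\sqrt N)\to0$, and the error term is uniform in the partition and in $w$.

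\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:simp} and Stirling's formula,
$$ \rw(Q_n)\le\lrw(Q_n)\le\binom{n-1}{\lfloor(n-1)/2\rfloor}+O(2^n/n)
    =(1+o(1))\,\frac{2^n}{\sqrt{2\pi n}}\,. $$

For the lower bound, take the partition given by Lemma~\ref{l:centroid}. Its densities are at most $1/2$, so $0<v_i<1/2$ for all $i$. The numbers $\pi(1-2v_i)$ are thus positive, and their sum is $\pi$. Let $p_1p_2p_3$ be a triangle of perimeter $2$ with the angle $\pi(1-2v_i)$ at $p_i$. Its sides have the form $w_i+w_j$ with $w_i>0$ and $w_1+w_2+w_3=1$.

For $b=0$, the sector $W_i$ from the proof of Lemma~\ref{l:J} has its apex at the origin and its angle equal to $2\pi v_i$. Its measure is therefore $v_i$, which shows that $b(v)=0$. Each sector is bounded by two rays issuing from the origin, so $P_i=1/\sqrt{2\pi}$ for all $i$. Hence $J(v,w)=1/\sqrt{2\pi}$. Since $\rho(X_i)\le\rw(Q_n)$, inequality \eqref{e:limit} yields
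$$ \liminf_{n\to\infty}\frac{\sqrt n}{2^n}\,\rw(Q_n)
    \ge\frac1{\sqrt{2\pi(1+\sqrt\eps)}}-4\eps^{1/4}. $$
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
The cases $m=0$ and $m=2^n$ are trivial. Otherwise, let $X$ be the initial segment of size $m$, let $k$ be as in Theorem~\ref{t:simp}, and put $z:=(2k-n)/\sqrt n$. By the de Moivre--Laplace theorem, uniformly in $m$ we have
$$ \frac m{2^n}=\Phi(z)+o(1),\qquad\frac{\sqrt n}{2^n}\binom{n-1}k=\varphi(z)+o(1). $$
As $I$ is uniformly continuous, Theorem~\ref{t:simp} gives the upper bound.

For the lower bound, let $X$ be any set of density $x$. Apply \eqref{e:limit} to the partition consisting of $X$, its complement, and the empty set, with $w=(1,0,0)$. The left-hand side is $(1+2K)\sqrt n\,\rho(X)/2^n$. By \eqref{e:flat} we have $J(v,w)=I(v_1)$, where $|v_1-x|\le2\eps$. Since $\eps$ is arbitrary, the uniform continuity of $I$ gives the result.
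\end{proof}

\section*{Appendix: two auxiliary estimates}

\begin{lemma}\label{l:binom}
For all integers $j\ge1$ and $i$, we have
$$ \left|\binom{j-1}i-\binom{j-1}{i-1}\right|\le\frac{2^{j+1}}{\pi j}\,. $$
\end{lemma}

\begin{proof}
The difference is the coefficient of $z^i$ in $(1-z)(1+z)^{j-1}$. Its absolute value is at most the mean modulus of this polynomial on the unit circle, which is
$$ \frac{2^j}\pi\int_0^\pi\sin(\theta/2)\cos^{j-1}(\theta/2)\,d\theta=\frac{2^{j+1}}{\pi j}\,. $$
\end{proof}

Below, $P(W)$ denotes the Gaussian perimeter of $W$.

\begin{lemma}\label{l:perimeter}
For every $\eps\in(0,1/3)$ there is $\kappa>0$ with the following property. Suppose that each of $W$ and $W'$ is an intersection of two closed half-planes, possibly equal, and has measure in $[\eps,1-\eps]$. If $\gamma(W\triangle W')\le\kappa$, then $P(W')\le(1+\eps)P(W)$.
\end{lemma}

\begin{proof}
Otherwise there are sequences $W_n$ and $W_n'$ of such sets with $\gamma(W_n\triangle W_n')\to0$ and $P(W_n')>(1+\eps)P(W_n)$. Each of the half-planes involved has the form $\{\la z,\nu\ra\le t\}$, with $|\nu|=1$ and $t\ge\Phi^{-1}(\eps)$. Passing to a subsequence, we can assume that all four normals converge, and that all four offsets converge in $(-\infty,\infty]$. An infinite offset corresponds to the whole plane.

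Then $W_n$ and $W_n'$ converge in measure to the intersections of the respective limit half-planes. These two intersections are closed convex sets of positive measure which differ by a null set, so they are the same set $W$. Since $\gamma(W)\le1-\eps$, we have $P(W)>0$. To reach a contradiction it suffices to show that $P(W_n)\to P(W)$, as the same argument applies to $W_n'$.

If one offset tends to infinity, then its line contributes $o(1)$ to the perimeter, and the other side of $W_n$ converges to the boundary line of $W$. If the two limit lines exist and are distinct, then each side of $W_n$ converges to the corresponding, possibly empty, side of $W$. If the limit lines coincide, then so do the limit half-planes, because $\gamma(W)>0$. In this case the boundary of $W_n$ is, for large $n$, the graph over the limit line of the minimum of two affine functions whose coefficients tend to zero. In all three cases, dominated convergence gives $P(W_n)\to P(W)$.
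\end{proof}

\end{document}
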